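\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\def\A{{\cal{A}}}
\def\E{{\cal{E}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\qed{\hfill$\Box$\medskip}

\title{Permutation grading, Dunkl elements and the elliptic Pieri formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Pieri formula of Kirillov and Maeno in the
elliptic deformation of the Fomin-Kirillov algebra. This algebra is graded by
the symmetric group. The part of a product of distinct Dunkl elements which
carries one given index to another can be read off once the commuting factors
are put in a suitable order, and the formula follows by induction on the number
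of indices. No cyclic relations are needed. The same argument proves
Postnikov's quantum Pieri formula and its equivariant version.
\end{abstract}

\section*{Introduction}
The Fomin-Kirillov algebra $\E_n$ \cite{FK} is a quadratic algebra with
generators $[ij]=-[ji],$ $1\leq i\neq j\leq n.$ Its Dunkl elements
\[ \theta_i=\sum_{j\neq i}[ij] \]
commute, and they generate a copy of the cohomology ring of the flag variety
$Fl_n.$ In this model the Pieri rule becomes an expansion of the elementary
symmetric polynomial $e_k(\theta_i\,|\,i\in I)$ as a sum of words in the
generators. The expansion was conjectured in \cite{FK}, together with its
quantum version, and was proved by Postnikov \cite{Po}. It is the starting
point of the formulas for Schur polynomials in \cite{MPP}, and it also appears
in Lee's recent counterexample to the nonnegativity conjecture \cite{Le}.

Kirillov and Maeno \cite[Theorem 3.1]{KM1} extended the formula to an algebra
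$\tilde{\E}_n(\psi_{ij})$ in which
\[ [ij]^2=\wp(\lambda_i-\lambda_j)-\wp(x_i-x_j) \]
is no longer central. Their theorem gives relations among the truncated
versions of the elliptic Dunkl operators of Buchstaber, Felder and Veselov
\cite{BFV}. The purpose of this paper is to give a simple proof of that theorem.
The results of \cite{KM1} on representations of Nichols-Woronowicz algebras are
independent of it and are not discussed here.

The proofs of Pieri formulas in these algebras that are known to us
\cite{Po,KM1,KM2} all follow Postnikov's scheme; see \cite{Ki} for further
variants of the formula. One multiplies the proposed expansion by a Dunkl
element, sorts the resulting words into classes, and matches the classes by
rewriting words. In \cite{KM1} there are nine classes. Three of the identities
between them are taken from \cite{Po}, and the remaining one rests on a family
of cyclic relations of arbitrary length, which needs an induction of its own.

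Our proof uses the grading by the symmetric group $S_n$ instead. Fix two
indices $a$ and $b,$ and keep only those terms of a product of distinct Dunkl
elements whose degree sends $b$ to $a.$ If $\theta_b$ is written on the far
left and $\theta_a$ on the far right, these terms visibly form at most two
products of the same kind with one index deleted (Lemma 2.1). The theorem follows
from this by induction. The three-term relation is applied only once, to check that
the Dunkl elements commute, and no result from the literature is assumed.

The $S_n$-grading itself is standard, see \cite{MS} and \cite[Section 2]{BLM}.
It is used in \cite{Le} to isolate a component of a Schur polynomial in the
Dunkl elements. Our grouping of the homogeneous components into an $n\times n$
matrix is similar to the passage from Dunkl operators to Lax matrices in
\cite{Ch}. What appears to be new is Lemma 2.1 and the derivation of the Pieri
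formula from it.

Section 1 introduces the algebra and its grading. In Section 2 we prove the
formula. In Section 3 we obtain its quantum and equivariant forms.

\section{Quadratic algebra and its grading}
Let $R$ be a commutative ring on which $S_n$ acts by automorphisms, and let
$s_{ij}$ denote the transposition of $i$ and $j.$ Fix elements $p_{ij}=p_{ji}$
and $q_{ij}=q_{ji}$ of $R,$ for $i\neq j,$ such that
\[ w(p_{ij})=p_{ij},\qquad w(q_{ij})=q_{w(i)w(j)}\qquad (w\in S_n). \]

\begin{dfn}{\rm
Let $\A$ be the ring generated by $R$ and symbols $[ij]=-[ji],$
$1\leq i\neq j\leq n,$ with the following relations, in which different letters
stand for different indices: \\
(i) $[ij]^2=p_{ij}-q_{ij},$ \\
(ii) $[ij][kl]=[kl][ij],$ \\
(iii) $[ij][jk]+[jk][ki]+[ki][ij]=0,$ \\
(iv) $[ij]f=s_{ij}(f)[ij]$ for $f\in R.$}
\end{dfn}
By (iv), the elements $p_{ij}$ are central in $\A.$

\begin{rem}{\rm
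Take for $R$ the field of meromorphic functions of $x_1,\ldots,x_n,$ with $S_n$
permuting the variables, and put
\[ p_{ij}=\wp(\lambda_i-\lambda_j)\in\C,\qquad q_{ij}=\wp(x_i-x_j). \]
Then (i)--(iv) are the relations (i)$'$--(iv)$'$ of \cite[Section 2]{KM1}, and
$\A$ is the algebra $\tilde{\E}_n(\psi_{ij})$ of \cite[Section 3]{KM1}.}
\end{rem}

We adjoin a central variable $z.$ Give $[ij]$ the degree $s_{ij},$ and give $z$
and the elements of $R$ the degree $e,$ the identity of $S_n.$ All the defining
relations are homogeneous; for (iii) this is the equality
$s_{ij}s_{jk}=s_{jk}s_{ki}=s_{ki}s_{ij}.$ Hence $\A[z]$ is an $S_n$-graded
ring. Write $X_w$ for the component of $X\in\A[z]$ of degree $w,$ and put
\[ X_{a\gets b}:=\sum_{w(b)=a}X_w . \]
Since degrees multiply, we have
\begin{equation}\label{matrix}
X=\sum_a X_{a\gets b}\quad\mbox{for each $b$},\qquad
(XY)_{a\gets b}=\sum_c X_{a\gets c}\,Y_{c\gets b}.
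\end{equation}

For $N\subset\{1,\ldots,n\}$ and $i\in N,$ define the Dunkl element
\[ \theta_i^N:=\sum_{j\in N,\,j\neq i}[ij], \]
and write $\theta_i$ when $N=\{1,\ldots,n\}.$ The degrees occurring in a
polynomial in the $\theta_i^N$ fix all indices outside $N,$ so for such
elements the indices in (\ref{matrix}) may be restricted to $N.$

\begin{lem}{\rm (cf.\ \cite[Lemma 5.1]{FK})}
For fixed $N,$ the elements $\theta_i^N,$ $i\in N,$ commute.
\end{lem}
{\it Proof.} By (ii), the commutator
$\theta_i^N\theta_j^N-\theta_j^N\theta_i^N$ is the sum over
$k\in N\setminus\{i,j\}$ of
\[ \big([ij][jk]+[jk][ki]+[ki][ij]\big)-\big([kj][ji]+[ji][ik]+[ik][kj]\big). \]
Both parentheses vanish by (iii). \qed

\section{Pieri formula for Dunkl elements}
We write $I-a$ for $I\setminus\{a\},$ whether or not $a\in I,$ and $\chi_I$ for
the indicator function of $I.$ For $I\subset N\subset\{1,\ldots,n\},$ put
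\[ P(I,N):=\prod_{i\in I}(z+\theta_i^N). \]
By Lemma 1.1 the factors may be taken in any order.

\begin{lem}
Let $I\subset N$ and $a,b\in N.$ If $a,b\notin I,$ then
\begin{equation}\label{diag}
P(I,N)_{a\gets b}=\delta_{ab}\,P(I,N-b).
\end{equation}
If $a\neq b,$ then
\begin{equation}\label{off}
P(I,N)_{a\gets b}=\chi_I(a)\,P(I-a,N-a)\,[ab]-\chi_I(b)\,[ab]\,P(I-b,N-b).
\end{equation}
\end{lem}
{\it Proof.} Let $a,b\notin I.$ Each term in the expansion of $P(I,N)$ is a
power of $z$ times a word $[i_1j_1]\cdots[i_mj_m]$ with distinct
$i_1,\ldots,i_m\in I.$ The terms not involving $b$ add up to $P(I,N-b),$ and
their degrees fix $b.$ For any other term, apply its transpositions to $b$ from
right to left. The first one that involves $b$ sends it to some $i_r.$ Since
the first indices are distinct, a later transposition $s_{i_tj_t}$ can move
$i_r$ only to $i_t,$ and so on. Thus $b$ ends up in $I,$ and in particular not
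at $a.$ This proves (\ref{diag}).

Now let $a\neq b$ be arbitrary. Order the factors so that
\[ P(I,N)=U\,Q\,V,\quad U=(z+\theta_b^N)^{\chi_I(b)},\quad Q=P(I-a-b,N),\quad
V=(z+\theta_a^N)^{\chi_I(a)}. \]
By inspection, $U_{a\gets c}=V_{c\gets b}=0$ for $c\notin\{a,b\},$ and
\begin{align*}
U_{a\gets a}&=(z+\theta_b^{N-a})^{\chi_I(b)}, & U_{a\gets b}&=-\chi_I(b)\,[ab],\\
V_{b\gets b}&=(z+\theta_a^{N-b})^{\chi_I(a)}, & V_{a\gets b}&=\chi_I(a)\,[ab].
\end{align*}
By (\ref{diag}) we have $Q_{a\gets b}=Q_{b\gets a}=0,$ so (\ref{matrix}) leaves
only two terms:
\[ P(I,N)_{a\gets b}=U_{a\gets a}\,Q_{a\gets a}\,V_{a\gets b}
+U_{a\gets b}\,Q_{b\gets b}\,V_{b\gets b}. \]
Again by (\ref{diag}), $U_{a\gets a}Q_{a\gets a}=P(I-a,N-a)$ and
$Q_{b\gets b}V_{b\gets b}=P(I-b,N-b).$ This proves (\ref{off}). \qed

For a set of indices $I_0,$ put
\[ \phi(I_0):=\sum_M\prod_{\{i,j\}\in M}q_{ij},\qquad
\pi(I_0):=\sum_M\prod_{\{i,j\}\in M}p_{ij}, \]
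where $M$ runs over the partitions of $I_0$ into pairs. Both sums are $1$ if
$I_0$ is empty, and $0$ if $\#I_0$ is odd. As in \cite{KM1}, the deformed
elementary symmetric polynomials $E_k(I)=E_k(X_i\,|\,i\in I)$ are determined by
\begin{equation}\label{defE}
E_k(I)=E_k(I-b)+E_{k-1}(I-b)X_b+\sum_{a\in I-b}p_{ab}E_{k-2}(I-a-b)
\qquad(b\in I),
\end{equation}
starting from $E_k(\emptyset)=\delta_{k0}$ for $k\in\Z.$

\begin{thm}{\rm (cf.\ \cite[Theorem 3.1]{KM1})}
For every $I\subset\{1,\ldots,n\}$ and $k\geq0,$ the identity
\begin{equation}\label{pieri}
E_k(\theta_i\,|\,i\in I)=\sum_{l=0}^{\lfloor k/2\rfloor}\;
\sum_{I_0\subset I,\,\#I_0=2l}\phi(I_0)\sum_{(*)}
[a_1b_1]\cdots[a_{k-2l}\,b_{k-2l}]
\end{equation}
holds in $\A,$ and in particular in $\tilde{\E}_n(\psi_{ij}).$ Here $(*)$ means
that the $a_r$ are distinct elements of $I\setminus I_0,$ that the $b_r$ lie
outside $I,$ and that $b_1\leq\cdots\leq b_{k-2l}.$
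\end{thm}

\begin{cor}
One has $E_k(\theta_1,\ldots,\theta_n)=\sum_{\#I_0=k}\phi(I_0).$ This is zero
for odd $k.$
\end{cor}

\noindent
{\it Proof of Theorem 2.1.} We first form the generating functions of the two
sides. For $I\subset N,$ put
\begin{align*}
E(I,N)&:=\sum_{I_0\subset I}\pi(I_0)\,P(I\setminus I_0,N),\qquad
\Phi(I):=\sum_{I_0\subset I}\phi(I_0)\,z^{\#(I\setminus I_0)},\\
F(I,N)&:=\sum\Phi(I\setminus\{a_1,\ldots,a_m\})\,[a_1b_1]\cdots[a_mb_m],
\end{align*}
where the last sum is over $m\geq0,$ distinct $a_1,\ldots,a_m\in I,$ and
$b_1\leq\cdots\leq b_m$ in $N\setminus I.$ An index $b\in I$ is either unpaired
or paired with some $a,$ so
\begin{align}
E(I,N)&=E(I-b,N)(z+\theta_b^N)+\sum_{a\in I-b}p_{ab}\,E(I-a-b,N),\label{recE}\\
\Phi(I)&=\Phi(I-b)\,z+\sum_{a\in I-b}q_{ab}\,\Phi(I-a-b).\label{recPhi}
\end{align}
Comparing (\ref{recE}) with (\ref{defE}), we see that for $N=\{1,\ldots,n\}$
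the two sides of (\ref{pieri}) are the coefficients of $z^{\#I-k}$ in $E(I,N)$
and $F(I,N).$

The formulas (\ref{diag}) and (\ref{off}) remain true with $E$ in place of $P.$
Indeed, apply them to $I\setminus I_0,$ multiply by $\pi(I_0),$ which is
central and of degree $e,$ and sum over $I_0.$ The factor
$\chi_{I\setminus I_0}(a)$ equals $\chi_I(a)$ for $I_0\subset I-a$ and vanishes
otherwise, and likewise for $b.$

We now prove $E(I,N)=F(I,N)$ for all $I\subset N$ by induction on $\#N.$ For
empty $N$ both sides are $1.$

\medskip\noindent
{\it Case 1: $I\neq N.$} Let $b$ be the largest element of $N\setminus I.$ By
(\ref{matrix}), (\ref{diag}) and (\ref{off}),
\[ E(I,N)=\sum_{a\in N}E(I,N)_{a\gets b}=E(I,N-b)+\sum_{a\in I}E(I-a,N-a)\,[ab]. \]
The same recursion holds for $F,$ because a word in $F(I,N)$ either does not
involve $b$ or ends with some $[ab].$ So $E(I,N)=F(I,N)$ by induction.

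\medskip\noindent
{\it Case 2: $I=N.$} We have to show that $E(N,N)=\Phi(N).$ For $a\neq b$ in
$N,$ formula (\ref{off}) and the induction hypothesis give
\[ E(N,N)_{a\gets b}=\Phi(N-a)\,[ab]-[ab]\,\Phi(N-b). \]
This is zero by (iv), since $s_{ab}$ maps $\Phi(N-b)$ to $\Phi(N-a).$ Every
permutation other than $e$ moves some index, so $E(N,N)=E(N,N)_e.$

To compute this component, fix $b\in N$ and use (\ref{recE}). By Case 1 we may
replace $E$ by $F$ on its right-hand side. In a word occurring in $F,$ each
$a_r$ appears in exactly one bracket, and is therefore moved by the degree of
the word. Hence only the empty word has degree $e,$ and the only word of degree
$s_{ab}$ in $F(N-b,N)$ is $[ab].$ It follows that
\[ E(N,N)_e=\Phi(N-b)\,z+\sum_{a\in N-b}\Phi(N-a-b)\big([ab][ba]+p_{ab}\big). \]
By (i), $[ab][ba]+p_{ab}=q_{ab}.$ So the right-hand side is $\Phi(N)$ by
(\ref{recPhi}). \qed

\noindent
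{\bf Example.} Let $n=3.$ Corollary 2.1 asserts that
\[ \theta_1\theta_2\theta_3+p_{23}\theta_1+p_{13}\theta_2+p_{12}\theta_3=0. \]
All the degrees occurring here are transpositions. To find the component of
degree $s_{12},$ write the product as $\theta_2\theta_3\theta_1.$ Only two of
its eight words have this degree, and their sum is
\[ [23][32][12]+[21][31][13]=(q_{23}-p_{23})[12]+[12](p_{13}-q_{13})
=(p_{13}-p_{23})[12]. \]
This cancels the contribution $p_{23}[12]+p_{13}[21]$ of the linear terms. The
other two components vanish in the same way, each with its own order of the
factors.

\section{Degenerations}
The only property of $\wp$ needed in Remark 1.1 is that it is even. Theorem 2.1
therefore also covers the trigonometric and rational cases, in which $\wp(x)$ is
replaced by $1/\sin^2x$ or $1/x^2,$ without any passage to the limit.

Next take $R=\Z[p_{ij}]$ with independent variables $p_{ij}=p_{ji}$ and the
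trivial action of $S_n,$ and put $q_{ij}=0.$ Then $\A$ is the multiparameter
quantum algebra $\E_n^p$ of \cite{FK,Po}. Since $\phi(I_0)=0$ for nonempty
$I_0,$ Theorem 2.1 becomes Postnikov's formula.

\begin{prop}{\rm (\cite[Theorem 3.1]{Po})}
In $\E_n^p$ one has
\[ E_k(\theta_i\,|\,i\in I)=\sum[a_1b_1]\cdots[a_kb_k], \]
summed over distinct $a_1,\ldots,a_k\in I$ and $b_1\leq\cdots\leq b_k$ outside
$I.$
\end{prop}

Finally, we return to an arbitrary ring $\A$ and add equivariant parameters.

\begin{prop}
Let $y_1,\ldots,y_n\in R$ satisfy $w(y_i)=y_{w(i)}$ for $w\in S_n.$ Then the
elements $y_i+\theta_i$ commute, and
\[ E_k(y_i+\theta_i\,|\,i\in I)=\sum_{I_0,I_1}\phi(I_0)
\Big(\prod_{i\in I_1}y_i\Big)\sum[a_1b_1]\cdots[a_mb_m]. \]
Here $I_0$ and $I_1$ run over disjoint subsets of $I$ with
$m:=k-\#I_0-\#I_1\geq0,$ the $a_r$ are distinct elements of
$I\setminus(I_0\cup I_1),$ and $b_1\leq\cdots\leq b_m$ lie outside $I.$
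\end{prop}
{\it Proof.} By Lemma 1.1 and (iv), the commutator of $y_i+\theta_i^N$ and
$y_j+\theta_j^N$ is
\[ [ij](y_i+y_j)-(y_i+y_j)[ij]=0. \]
In Section 2, replace each factor $z+\theta_i^N$ by $z+y_i+\theta_i^N,$ and
replace $z^{\#(I\setminus I_0)}$ in the definition of $\Phi(I)$ by
$\prod_{i\in I\setminus I_0}(z+y_i).$ The proof of Lemma 2.1 is unaffected,
because $z+y_i$ has degree $e$ and does not depend on $N.$ We still have
$w(\Phi(I))=\Phi(w(I)).$ The only change in the proof of Theorem 2.1 is that
the factor $z$ becomes $z+y_b,$ both in (\ref{recPhi}) and in the formula for
$E(N,N)_e.$ \qed

For $R=\Z[x_1,\ldots,x_n],$ $y_i=x_i$ and $p_{ij}=q_{ij}=0,$ this is the
equivariant Pieri formula \cite[Proposition 4.1]{KM1}. With the parameters
$p_{ij}$ retained, it is the case $t=0$ of \cite[Theorem 4.1]{KM2}.

\end{document}
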